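\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cspn}{\overline{span}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\un}{\mathrm{u}}
\newcommand*{\M}{\mathcal M}
\newcommand*{\K}{\mathcal K}
\newcommand*{\F}{\mathcal F}
\newcommand*{\X}{\mathcal X}
\newcommand*{\Hi}{\mathcal H}
\newcommand*{\EE}{\mathbb E}
\newcommand*{\bs}{\backslash}
\newcommand*{\dd}{\,d}
\newcommand*{\ip}[2]{\langle#1\mid#2\rangle}

\begin{document}
\title[A short proof of the symmetric imprimitivity theorem]{A short proof of the symmetric imprimitivity theorem for weakly proper actions}
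\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buss and Echterhoff proved a symmetric imprimitivity theorem for commuting weakly proper actions of two locally compact groups on a $C^*$-algebra, valid for universal, reduced and exotic crossed products. We give a short proof of the whole theorem, including the explicit formulas for the bimodule and its tensor product decomposition. The bimodule is realized as a space of operators between two Hilbert spaces, in such a way that both actions and both inner products become operator products. The exotic version of Green's imprimitivity theorem follows as a special case.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ and $H$ be locally compact groups, let $\alpha$ be an action of $G\times H$ on a $C^*$-algebra $A$, and let $X$ be a locally compact $G\times H$-space. One calls $A$ a \emph{weak $X\rtimes(G\times H)$-algebra} if it comes with an equivariant nondegenerate $^*$-homomorphism $\phi\colon C_0(X)\to\M(A)$. When $G$ acts properly on $X$, the elements of $A_c:=\phi(C_c(X))A\phi(C_c(X))$ can be integrated over $G$, and the integrals form a $^*$-algebra $A_c^G$. Extending Rieffel's work on the reduced case \cite{Rie90,Rie04}, Buss and Echterhoff \cite{BE1} associated to each crossed-product norm $\mu$ for $G$ a completion $A^G_\mu$ of this algebra, the \emph{generalized fixed-point algebra}.

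Their symmetric imprimitivity theorem \cite[\S5.2]{BE2} applies when $G$ and $H$ both act properly on $X$ and carry compatible norms $\mu$ and $\nu$ of the kind introduced in \cite{KLQ}. It provides a partial equivalence bimodule between
\[
A^G_\mu\rtimes_\nu H\qquad\text{and}\qquad A^H_\nu\rtimes_\mu G,
\]
which is a Morita equivalence if both actions are saturated. In Version~1 of the theorem the bimodule is a tensor product of two crossed-product modules. Version~2 identifies it with a completion of $A_c$ and gives formulas for all operations. The theorem contains those of Green and Rieffel \cite{Rie82}, Raeburn \cite{Rae}, Kasparov \cite{Kas}, and Quigg and Spielberg \cite{QS}, where the actions on $X$ are free and $\phi$ is central. That classical case can also be deduced from equivalence theorems for Fell bundles \cite{KMQW,SW}.

The only proof in full generality that we know of is the original one, and most of its length goes into Version~2. It extends the fixed-point construction to Hilbert modules and to bimodules. It then shows that the construction is unaffected by certain changes of $\phi$, respects tensor products, commutes with crossed products, and can be performed in stages. Finally it extracts the formulas from the $G\times H$-fixed bimodule of $L^2(H)\otimes L^2(G)^*\otimes A$. The earlier proof of an Huef, Raeburn and Williams \cite{HRW}, for reduced norms and saturated actions, rests in a similar way on a theory of proper actions on imprimitivity bimodules.

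We need none of these steps. We take one faithful representation of the crossed product of $A$ by $G\times H$ on a Hilbert space $\Hi$, and induce it to representations of the two algebras above on Hilbert spaces $\Hi_G$ and $\Hi_H$. A short lemma shows that these are faithful. By construction, each $x\in\phi(C_c(X))A$ gives operators $S_x\colon\Hi\to\Hi_G$ and $T_x\colon\Hi\to\Hi_H$. Our main observation is that
\[
R(xy^*):=S_xT_y^*\colon\Hi_H\to\Hi_G
\]
is a well-defined linear map on $A_c$ which turns the four operations of Version~2 into operator products. By symmetry only two of the four have to be checked. Positivity, boundedness of the actions, equality of the two norms on $A_c$ and the algebraic bimodule axioms then hold because they hold for operators.

The tools are classical. Passing through the crossed product by $G\times H$ is the idea of Curto, Muhly and Williams \cite{CMW} and Kasparov \cite{Kas}. Crossed products of equivariant bimodules go back to \cite{Com,CMW}. Representations of bimodules on pairs of Hilbert spaces are studied by Echterhoff and Raeburn \cite{ER}, and an Huef and Raeburn \cite{HR} used induced representations to pass from the universal to the reduced form of Raeburn's theorem. Our contribution is the proof by means of $R$.

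In \S2 we describe exotic norms in terms of representations and prove the lemma on faithfulness. In \S3 we recall the construction of $A^G_\mu$, with proofs. The theorem is proved in \S4. There we also deduce the isomorphism $A^G_\mu\rtimes_\nu H\cong(A\rtimes_\nu H)^G_\mu$, a key ingredient in \cite{BE2}, and the exotic form of Green's Morita equivalence. No result of \cite{BE2} is used. The further results of that paper on Hilbert modules, dual coactions and functoriality are not discussed here.

\section{Preliminaries}

We assume the basic theory of crossed products and Hilbert modules \cite{Wil,RW}. There are no countability assumptions. Representations are nondegenerate, and integrals of Hilbert space operators are taken in the weak sense.

A \emph{partial $P$--$Q$ equivalence bimodule} satisfies all the axioms of an equivalence bimodule, except that its inner products need not be full. For example, let $P$ and $Q$ be $C^*$-algebras of operators on $\Hi_1$ and $\Hi_2$, and let $\X$ be a norm-closed space of operators $\Hi_2\to\Hi_1$ with
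\begin{equation}\label{eq-concrete}
P\X\subseteq\X,\qquad \X Q\subseteq\X,\qquad \X\X^*\subseteq P,\qquad \X^*\X\subseteq Q.
\end{equation}
Then $\X$ is such a bimodule, with inner products $\xi\eta^*$ and $\xi^*\eta$.

\subsection{Exotic crossed products}
Let $(B,H,\beta)$ be a $C^*$-dynamical system. We denote a covariant representation $\sigma=(\pi,V)$ and its integrated form on the universal crossed product $B\rtimes_\un H$ by the same letter. For a unitary representation $W$ of $H$ we put $\sigma^W:=(\pi\otimes1,V\otimes W)$.

Let $E$ be a nonzero translation-invariant weak-$^*$ closed ideal in the Fourier--Stieltjes algebra $B(H)$, and choose $W$ so that its kernel in $C^*(H)$ is ${}^\perp E$. Kaliszewski, Landstad and Quigg \cite{KLQ} attach to $E$ the crossed product $B\rtimes_\nu H:=(B\rtimes_\un H)/J_B$, where $J_B$ is the kernel of $(\id\otimes W)\circ\widehat\beta$ and $\widehat\beta$ is the dual coaction. The tensor product here is the minimal one, and $(\sigma\otimes W)\circ\widehat\beta=\sigma^W$. Therefore
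\begin{equation}\label{eq-J}
J_B=\bigcap_\sigma\ker\sigma^W,\qquad\text{that is,}\qquad\|f\|_\nu=\sup_\sigma\|\sigma^W(f)\|,
\end{equation}
where $\sigma$ runs through all covariant representations. All crossed-product norms below are of this form. They lie between the reduced and the universal norm and include both \cite{KLQ}. An action of a second group on $B$ which commutes with $\beta$ permutes the representations $\sigma$, so it induces an action on $B\rtimes_\nu H$.

\subsection{Induced representations}
Let $(\F,\gamma)$ be an $H$-equivariant Hilbert $B$-module, not necessarily full, and give $C:=\K(\F)$ the action $\Ad\gamma$. We write $\theta_{x,y}(z)=x\ip yz$. A covariant representation $\sigma=(\pi,V)$ of $(B,H)$ on $\Hi$ induces the covariant representation
\[
\Ind\sigma=(k\mapsto k\otimes1,\ \widetilde V),\qquad \widetilde V_h:=\gamma_h\otimes V_h,
\]
of $(C,H)$ on $\F\otimes_B\Hi$. The ranges of the operators $S_x\colon\zeta\mapsto x\otimes\zeta$, $x\in\F$, span a dense subspace of $\F\otimes_B\Hi$, and the definitions give
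\begin{equation}\label{eq-S}
\begin{gathered}
S_x^*S_y=\pi(\ip xy),\qquad S_xS_y^*=\theta_{x,y}\otimes1,\\
(k\otimes1)S_x\pi(b)=S_{kxb},\qquad \widetilde V_hS_x=S_{\gamma_h(x)}V_h.
\end{gathered}
\end{equation}

The next lemma expresses the Morita invariance of crossed products, known from \cite{Com,CMW} and, for exotic norms, from \cite[\S2.2]{BE2}. In this form it has a direct proof.

\begin{lemma}\label{lem-faithful}
If $\sigma$ defines a faithful representation of $B\rtimes_\nu H$, then $\Ind\sigma$ defines a faithful representation of $C\rtimes_\nu H$.
\end{lemma}
\begin{proof}
For $x,y\in\F$ and $f\in C_c(H,C)$ put $f_{x,y}(h):=\ip{x}{f(h)\gamma_h(y)}$. By \eqref{eq-S},
\[
S_x^*\,\Ind\rho(f)\,S_y=\rho(f_{x,y})
\]
for every covariant representation $\rho$ of $(B,H)$. So $f\mapsto f_{x,y}$ extends to a bounded map $C\rtimes_\un H\to B\rtimes_\un H$ satisfying the same identity. In particular, $\Ind\rho(f)=0$ if and only if $\rho(f_{x,y})=0$ for all $x,y$.

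Every covariant representation of $(C,H)$, say on $\Hi'$, is equivalent to some $\Ind\rho$. Indeed, induce it to $(B,H)$ through the dual module $\F^*$, and use the unitary $\F\otimes_B\F^*\otimes_C\Hi'\to\Hi'$ given by $x\otimes y^*\otimes\zeta\mapsto\theta_{x,y}\zeta$. Moreover $(\Ind\rho)^W=\Ind(\rho^W)$. Hence \eqref{eq-J} shows that $f\in J_C$ if and only if $f_{x,y}\in J_B$ for all $x,y$. Since $J_B=\ker\sigma$, this holds if and only if $\Ind\sigma(f)=0$.
\end{proof}

\section{Generalized fixed-point algebras}

Let $A$ be a weak $X\rtimes(G\times H)$-algebra, and suppose that $G$ acts properly on $X$. We drop $\phi$ from the notation, and write $\alpha_s$ and $\alpha_h$ for the actions of $s\in G$ and $h\in H$. Put $\F_c:=C_c(X)A$, $A_c:=C_c(X)AC_c(X)$ and
\[
A_c^G:=C_c(G\bs X)\,\{m\in\M(A)^G: gm,mg\in A_c\text{ for all }g\in C_c(X)\}\,C_c(G\bs X).
\]
We call a subset of $\F_c$ (resp.\ $A_c$) \emph{controlled} if there is a single $\chi\in C_c(X)$, $0\le\chi\le1$, with $\chi a=a$ (resp.\ $\chi a=a=a\chi$) for all its elements. Finite sets are controlled. Control survives taking closed linear spans and translating by compact subsets of $G\times H$. Every $a\in A$ factors as $bc^*$ with $\|b\|=\|c\|=\|a\|^{1/2}$. If $a=\chi a\chi$, we may replace $b,c$ by $\chi b,\chi c$, and thus
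\begin{equation}\label{eq-factor}
A_c=\{xy^*:x,y\in\F_c\}.
\end{equation}
For $x,y\in\F_c$, $\varphi\in C_c(G,A)$ and $a\in A_c$ define
\begin{gather*}
\ip xy_G(s):=\Delta_G(s)^{-1/2}x^*\alpha_s(y),\qquad
x*\varphi:=\int_G\Delta_G(s)^{-1/2}\alpha_s\big(x\varphi(s^{-1})\big)\dd s,\\
\EE^G(a):=\int_G\alpha_s(a)\dd s.
\end{gather*}
By properness, $\ip xy_G\in C_c(G,A)$. The last integral means the strict limit in $\M(A)$ of the integrals over compact sets. The following facts, taken from \cite{Rie04} and \cite[\S2]{BE1}, make up the definition of $A^G_\mu$.

\begin{lemma}\label{lem-fix}
Let $\mu$ be a crossed-product norm for $G$.
\begin{enumerate}
\item $\EE^G$ is well defined and maps $A_c$ onto $A_c^G$.
\item $\F_c$ completes to a Hilbert $A\rtimes_\mu G$-module $\F^G$.
\item Left multiplication embeds $A_c^G$ as a dense $^*$-subalgebra of $A^G_\mu:=\K(\F^G)$, and $\EE^G(xy^*)=\theta_{x,y}$ for $x,y\in\F_c$.
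\item On controlled sets, the maps $\F_c\to\F^G$ and $\EE^G\colon A_c\to A^G_\mu$ are continuous for the norm of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $g\in C_c(X)$, the function $g^G(p):=\int_Gg(s^{-1}p)\dd s$ lies in $C_c(G\bs X)$. Each compact $K\subseteq G\bs X$ has a \emph{cut-off function}, that is, a function $0\le c\in C_c(X)$ with $(c^2)^G=1$ on $K$: choose $g\ge0$ with $g^G\ge1$ on $K$ and put $c^2=g/\max(g^G,1)$.

(1) If $a=\chi a\chi$ is self-adjoint, then $\pm a\le\|a\|\chi^2$, so the integrals over compact sets are bounded by $\|a\|\|(\chi^2)^G\|_\infty$. For $g\in C_c(X)$, the functions $g\alpha_s(a)$ and $\alpha_s(a)g$ vanish for $s$ outside a compact set that depends only on $g$ and $\chi$. Hence the strict limit exists, is invariant, and satisfies $g\EE^G(a),\EE^G(a)g\in A_c$. Also $\EE^G(a)=\psi\EE^G(a)\psi$ if $\psi\in C_c(G\bs X)$ is $1$ on the image of $\supp\chi$. Conversely, each $m\in A_c^G$ satisfies $m=m\psi$ for some $\psi\in C_c(G\bs X)$, and then $m=\EE^G(mc^2)$ for a cut-off function $c$ of $\supp\psi$.

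(2) Substitution gives $\ip xy_G^*=\ip yx_G$ and $\ip x{y*\varphi}_G=\ip xy_G*\varphi$. Given $x=\chi x$, let $c$ be a cut-off function for the image of $\supp\chi$, and put $\varphi(s):=\Delta_G(s)^{-1/2}c\,\alpha_s(x)$. Then $\varphi\in C_c(G,A)$ and
\[
(\varphi^**\varphi)(t)=\Delta_G(t)^{-1/2}\int_G\Delta_G(s)^{-1}x^*\alpha_{s^{-1}}(c^2)\alpha_t(x)\dd s=\ip xx_G(t).
\]
So the inner product is positive. It is definite because $\ip xx_G(e)=x^*x$.

(3) The definitions give $\EE^G(xy^*)z=x*\ip yz_G$. Now use (1), \eqref{eq-factor}, and the density of $\F_c$ in both $\F^G$ and $A$.

(4) On a controlled set, $\|\ip xx_G\|_{L^1}$ is at most a constant times $\|x\|^2$. This proves the first claim. The second follows from the first, (3), and the factorization used for \eqref{eq-factor}.
\end{proof}

The action of $G$ is called \emph{$\mu$-saturated} if $\F^G$ is full over $A\rtimes_\mu G$. This is the case whenever $G$ acts freely on $X$ \cite[Proposition~2.9]{BE1}; we use this fact only for Corollary~\ref{cor-Green}.

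The maps $\alpha_h$ respect the operations on $\F_c$. They extend to an action of $H$ on $\F^G$, continuous by (4), which makes $\F^G$ an $H$-equivariant Hilbert $A\rtimes_\mu G$-module. By (3), the resulting action on $A^G_\mu$ agrees with $\alpha_h$ on $A_c^G$.

We let $C_c(H,A_c^G)$ be the space of functions $\EE^G\circ k$, where $k\in C_c(H,A)$ has controlled range in $A_c$. By (3) and (4) it is dense in $A^G_\mu\rtimes_\nu H$. It is a $^*$-subalgebra, since $(\EE^G\circ k)^*=\EE^G\circ k^*$ and $f*(\EE^G\circ k)=\EE^G\circ(f*k)$. The proof of (1) shows that each of its elements $f$ has the following properties: $f=\psi f\psi$ for some $\psi\in C_c(G\bs X)$, and $gf$ and $fg$ are norm continuous with controlled range for all $g\in C_c(X)$. Conversely, a compactly supported $f\colon H\to A_c^G$ with these properties equals $\EE^G\circ(fc^2)$ for a cut-off function $c$ of $\supp\psi$. So this is the space used in \cite[\S5.2]{BE2}.

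\section{The imprimitivity theorems}

Let $A$ be a weak $X\rtimes(G\times H)$-algebra, and let $\mu$ and $\nu$ be crossed-product norms for $G$ and $H$. We assume that the identity map on $C_c(G\times H,A)$ extends to an isomorphism
\begin{equation}\label{eq-compatible}
D:=(A\rtimes_\mu G)\rtimes_\nu H\cong(A\rtimes_\nu H)\rtimes_\mu G.
\end{equation}
This holds if both norms are universal or both are reduced. The compatible triples of norms in \cite[Definition~5.1]{BE2} are required to satisfy \eqref{eq-compatible} for every $G\times H$-algebra. We need it only for $A$.

\subsection{The symmetric imprimitivity theorem}
Fix a faithful representation of $D$ on a Hilbert space $\Hi$. It is the integrated form of a covariant representation $(\pi,U\times V)$ of $(A,G\times H)$. We omit $\pi$ from formulas, and write $\sigma_G:=\pi\rtimes U$ and $\sigma_H:=\pi\rtimes V$. By \eqref{eq-compatible}, these are representations of $A\rtimes_\mu G$ and $A\rtimes_\nu H$, and each of the covariant pairs $(\sigma_G,V)$ and $(\sigma_H,U)$ integrates to the given representation of $D$.

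Suppose that $G$ acts properly on $X$. Applying Lemma~\ref{lem-faithful} to $\F^G$ and $(\sigma_G,V)$, we obtain a faithful representation
\[
L_G\quad\text{of}\quad P:=A^G_\mu\rtimes_\nu H\quad\text{on}\quad\Hi_G:=\F^G\otimes_{\sigma_G}\Hi,
\]
together with operators $S_x\colon\Hi\to\Hi_G$ and $\widetilde V_h$ satisfying \eqref{eq-S}. For $w,x\in\F_c$ we have
\begin{equation}\label{eq-SS}
S_w^*S_x=\int_G\Delta_G(s)^{-1/2}\,w^*U_s\,x\dd s.
\end{equation}
It follows that $S_xa=S_{xa}$ for $a\in A$. Since $V_hS_w^*=S_{\alpha_h(w)}^*\widetilde V_h$, we get for $\varphi\in C_c(H,A)$
\begin{equation}\label{eq-key}
\begin{split}
S_x\,\sigma_H(\varphi)\,S_w^*&=\int_HS_{x\varphi(h)}S_{\alpha_h(w)}^*\widetilde V_h\dd h\\
&=L_G\big(h\mapsto\EE^G(x\varphi(h)\alpha_h(w^*))\big).
\end{split}
\end{equation}
The functions in the last line span a space which is stable under multiplication by $C_c(H)$, and whose values at any given $h$ fill $A_c^G$. By a partition of unity, this space is dense in $P$. Thus
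\begin{equation}\label{eq-span}
L_G(P)=\cspn\{S_x\,\sigma_H(b)\,S_w^*:x,w\in\F_c,\ b\in A\rtimes_\nu H\}.
\end{equation}

Suppose now that $H$ acts properly as well. Exchanging the two groups gives a faithful representation
\[
L_H\quad\text{of}\quad Q:=A^H_\nu\rtimes_\mu G\quad\text{on}\quad\Hi_H:=\F^H\otimes_{\sigma_H}\Hi,
\]
and operators $T_y\colon\Hi\to\Hi_H$. For $y,z\in\F_c$ they satisfy
\begin{equation}\label{eq-TT}
T_y^*T_z=\int_H\Delta_H(l)^{-1/2}\,y^*V_l\,z\dd l,\qquad V_hT_y^*=\Delta_H(h)^{1/2}\,T_{\alpha_h(y)}^*.
\end{equation}
To get the second identity, multiply the first by $V_h$ and substitute $l\mapsto h^{-1}l$.

For $\xi,\eta\in A_c$, $f\in C_c(H,A_c^G)$ and $g\in C_c(G,A_c^H)$, the operations of \cite[\S5.2]{BE2} are
\begin{equation}\label{eq-formulas}
\begin{split}
f\cdot\xi&=\int_H\Delta_H(h)^{1/2}f(h)\alpha_h(\xi)\dd h,\\
\xi\cdot g&=\int_G\Delta_G(s)^{-1/2}\alpha_s\big(\xi g(s^{-1})\big)\dd s,\\
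{}_P\ip\xi\eta(h)&=\Delta_H(h)^{-1/2}\,\EE^G\big(\xi\alpha_h(\eta^*)\big),\\
\ip\xi\eta_Q(s)&=\Delta_G(s)^{-1/2}\,\EE^H\big(\xi^*\alpha_s(\eta)\big).
\end{split}
\end{equation}
The functions $h\mapsto f(h)\alpha_h(\xi)$ and $h\mapsto\xi\alpha_h(\eta^*)$ are continuous, compactly supported, and have controlled range. So $f\cdot\xi\in A_c$ and ${}_P\ip\xi\eta\in C_c(H,A_c^G)$. The right-hand operations are the mirror images of the left-hand ones: after exchanging $G$ and $H$, the left action of $g^*$ on $\xi^*$ is $(\xi\cdot g)^*$, and the left inner product of $\xi^*$ and $\eta^*$ is $\ip\xi\eta_Q$.

\begin{theorem}[Symmetric Imprimitivity Theorem, \cite{BE2}]\label{thm-main}
Let $A$ be a weak $X\rtimes(G\times H)$-algebra, where $G$ and $H$ each act properly on $X$, and let $\mu$ and $\nu$ satisfy \eqref{eq-compatible}.
\begin{enumerate}
\item With the operations \eqref{eq-formulas}, the space $A_c$ completes to a partial $A^G_\mu\rtimes_\nu H$--$A^H_\nu\rtimes_\mu G$ equivalence bimodule $\X$.
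\item The left inner product is full if the action of $H$ is $\nu$-saturated, and the right one is full if the action of $G$ is $\mu$-saturated. If both conditions hold, $\X$ is a Morita equivalence.
\item As partial equivalence bimodules, $\X\cong(\F^G\rtimes_\nu H)\otimes_D(\F^H\rtimes_\mu G)^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $\xi\in A_c$ as $xy^*$ with $x,y\in\F_c$, and put $R(\xi):=S_xT_y^*$. For $w,z\in\F_c$, equations \eqref{eq-SS} and \eqref{eq-TT} give
\begin{equation}\label{eq-R}
S_w^*R(\xi)T_z=\int_G\int_H\Delta_G(s)^{-1/2}\Delta_H(l)^{-1/2}\,w^*U_s\,\xi\,V_l\,z\dd l\dd s,
\end{equation}
where the integrand has compact support. The ranges of the $S_w$ and of the $T_z$ span dense subspaces. Hence $R(\xi)$ does not depend on the factorization and is linear in $\xi$. We claim that
\begin{equation}\label{eq-claim}
\begin{aligned}
R(\xi)R(\eta)^*&=L_G({}_P\ip\xi\eta),&\qquad L_G(f)R(\xi)&=R(f\cdot\xi),\\
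R(\xi)^*R(\eta)&=L_H(\ip\xi\eta_Q),& R(\xi)L_H(g)&=R(\xi\cdot g).
\end{aligned}
\end{equation}
Exchanging $G$ and $H$ turns $R$ into the map $\xi\mapsto R(\xi^*)^*$, so it is enough to prove the first row.

Let $\xi=xy^*$ and $\eta=wz^*$. Then
\begin{equation}\label{eq-RR}
R(\xi)R(\eta)^*=S_xT_y^*T_zS_w^*=S_x\,\sigma_H(\ip yz_H)\,S_w^*.
\end{equation}
Since $x\ip yz_H(h)\alpha_h(w^*)=\Delta_H(h)^{-1/2}\xi\alpha_h(\eta^*)$, equation \eqref{eq-key} identifies this operator with $L_G({}_P\ip\xi\eta)$. Next, \eqref{eq-S} and \eqref{eq-TT} give
\[
(f(h)\otimes1)\widetilde V_hR(\xi)=S_{f(h)\alpha_h(x)}V_hT_y^*=\Delta_H(h)^{1/2}R\big(f(h)\alpha_h(\xi)\big).
\]
We integrate over $h$. By \eqref{eq-R} and Fubini's theorem, $R$ commutes with this integral, and we obtain $L_G(f)R(\xi)=R(f\cdot\xi)$. This proves \eqref{eq-claim}.

The map $R$ is injective: if $R(\xi)=0$, then ${}_P\ip\xi\xi=0$ because $L_G$ is faithful, and evaluation at $e$ gives $\theta_{\xi,\xi}=0$. By \eqref{eq-claim}, the norm closure $\X$ of $R(A_c)$ satisfies \eqref{eq-concrete} for the algebras $L_G(P)\cong P$ and $L_H(Q)\cong Q$, and its operations restrict to \eqref{eq-formulas} on $A_c$.

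(2) If the action of $H$ is $\nu$-saturated, the elements $\ip yz_H$ span a dense subspace of $A\rtimes_\nu H$. Then \eqref{eq-RR} and \eqref{eq-span} give $\cspn\X\X^*=L_G(P)$. The other assertion follows by symmetry.

(3) The module $\F^G\rtimes_\nu H$ is the completion of $C_c(H,\F^G)$, where $P$ and $D$ act by convolution and the $D$-valued inner product of $k$ and $k'$ is
\[
l\mapsto\int_H\alpha_{h^{-1}}\big(\ip{k(h)}{k'(hl)}_G\big)\dd h.
\]
By \eqref{eq-S}, the map $k\mapsto\int_HS_{k(h)}V_h\dd h$ turns the actions and inner products into operator products. It therefore identifies $\F^G\rtimes_\nu H$ with $\cspn\{S_xd:x\in\F^G,\ d\in D\}$, and the same holds for $\F^H\rtimes_\mu G$ and the operators $T_y$. Composition of operators now identifies the tensor product in (3) with
\[
\cspn\{S_x\,d\,T_y^*:x\in\F^G,\ d\in D,\ y\in\F^H\}.
\]
The products $\sigma_G(b)\sigma_H(b')^*$ with $b\in A\rtimes_\mu G$ and $b'\in A\rtimes_\nu H$ span a dense subspace of $D$, and $S_x\sigma_G(b)\sigma_H(b')^*T_y^*=S_{xb}T_{yb'}^*$. So this space is the closed span of the operators $S_xT_y^*$. It equals $\X$ because $\F_c$ is dense in both $\F^G$ and $\F^H$.
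\end{proof}

\subsection{Fixed points of crossed products and Green's theorem}
We finish with two further results of \cite[\S5]{BE2}. The first is a restatement of \eqref{eq-span}, which was obtained without properness of the action of $H$.

\begin{corollary}
If $G$ acts properly on $X$ and \eqref{eq-compatible} holds, then
\[
A^G_\mu\rtimes_\nu H\cong(A\rtimes_\nu H)^G_\mu.
\]
\end{corollary}
\begin{proof}
Let $\F'$ be the Hilbert $D$-module that Lemma~\ref{lem-fix} attaches to the weak $X\rtimes G$-algebra $A\rtimes_\nu H$. Then $(A\rtimes_\nu H)^G_\mu=\K(\F')$ acts faithfully on $\F'\otimes_D\Hi$. Write $S'$ for the corresponding operators in \eqref{eq-S}. The elements $xb$ with $x\in\F_c$ and $b\in A\rtimes_\nu H$ span a dense subspace of $\F'$, and \eqref{eq-SS} shows that
\[
(S'_{xb})^*S'_{wb'}=\sigma_H(b)^*S_x^*S_w\sigma_H(b').
\]
So there is a unitary $\F'\otimes_D\Hi\to\Hi_G$ which takes $S'_{xb}$ to $S_x\sigma_H(b)$. By \eqref{eq-span} it carries $\K(\F')$ onto $L_G(P)$.
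\end{proof}

For the norms in the next result, compatibility is left as a question in \cite{BE2}, and the result is proved there by a separate argument with coactions. Since we need \eqref{eq-compatible} for one algebra only, it is a special case of Theorem~\ref{thm-main}. For a closed subgroup $H\subseteq G$ acting on $B$ by $\beta$, the algebra $\Ind_H^GB$ consists of the continuous functions $a\colon G\to B$ with $\beta_h(a(th))=a(t)$ whose norm vanishes at infinity on $G/H$.

\begin{corollary}[Green's theorem for exotic norms]\label{cor-Green}
Let $H$ be a closed subgroup of $G$. Let $\mu$ be the norm attached to an ideal $E\subseteq B(G)$ as in \S2, and let $\nu$ be the norm attached to the weak-$^*$ closed ideal $E_H\subseteq B(H)$ generated by $E|_H$. For every action $\beta$ of $H$ on a $C^*$-algebra $B$, the space $C_c(G,B)$ completes to a Morita equivalence between $B\rtimes_\nu H$ and $(\Ind_H^GB)\rtimes_\mu G$.
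\end{corollary}
\begin{proof}
Take $X=G$ and $A=C_0(G,B)$, with $\alpha_{(s,h)}(a)(t)=\beta_h(a(s^{-1}th))$. Both groups act freely and properly on $X$, so both actions on $A$ are saturated. We have $A_c=C_c(G,B)$ and $A_c^G=B$, and $A_c^H$ consists of the elements of $\Ind_H^GB$ with compact support in $G/H$. The last two algebras are unions of $C^*$-algebras, so each has only one $C^*$-norm. Thus $A^G_\mu=B$ and $A^H_\nu=\Ind_H^GB$, and it remains to verify \eqref{eq-compatible}.

Let $W$ and $\Omega$ be the universal representations of $C^*(G)/{}^\perp E$ and $C^*(H)$. Their sets of matrix coefficients are $E$ and $B(H)$. Hence $W$ defines $\mu$ as in \eqref{eq-J}, and $\Omega\otimes W|_H$ defines $\nu$. Since $\sigma^{\Omega\otimes W|_H}=(\sigma^\Omega)^{W|_H}$ and $\Omega$ contains the trivial representation, $W|_H$ also defines $\nu$.

We now use Fell's absorption trick. Regard $W$ as a unitary multiplier of $C_0(G)\otimes\K(\Hi_W)$. For any representation $\pi$ of $A$, the unitary $Z:=(\pi\circ\phi\otimes\id)(W)$ commutes with $\pi(A)\otimes1$, because $\phi$ is central. If $(\pi,U)$ is covariant for $G$, respectively if $(\pi,V)$ is covariant for $H$, then
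\[
Z(U_s\otimes1)Z^*=U_s\otimes W_s,\qquad\text{respectively}\qquad Z(V_h\otimes W_h)Z^*=V_h\otimes1.
\]
By \eqref{eq-J}, $A\rtimes_\mu G$ and $A\rtimes_\nu H$ are therefore the universal crossed products. So the two norms in \eqref{eq-compatible} are the suprema, over all covariant representations $(\pi,U\times V)$ of $(A,G\times H)$, of the seminorms given by
\[
(\pi\otimes1,\ U\otimes1,\ V\otimes W|_H)\qquad\text{and}\qquad(\pi\otimes1,\ U\otimes W,\ V\otimes1).
\]
The unitary $Z$ intertwines these two representations, so the norms agree.
\end{proof}

\end{document}
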